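\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\Q{{\bf Q}}
\def\J{{\cal J}}

\begin{document}

\begin{center}
{\Large \bf Separation of variables for algebraically}\\
{\Large \bf completely integrable systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
We show that every algebraically completely integrable system on a
cotangent bundle can be separated by an algebraic canonical
transformation. No Lax pair, bi-Hamiltonian structure or Jacobian
structure on the Liouville tori is assumed. On an arbitrary symplectic
variety, algebraic separated variables exist if and only if the
symplectic form splits in some algebraic coordinates, a condition which
does not involve the Hamiltonians. The proof combines the group law of
the Liouville tori with the curves cut out on them by coordinate axes.
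Examples show that the condition can fail for every number $n \geq 2$
of degrees of freedom.
\end{abstract}

\medskip
2020MSC: 14H70, 37J38, 70H20

\bigskip
\section{Introduction}

All varieties are irreducible and defined over $\C$. A holomorphic map
from a connected open subset of a non-singular variety, in the classical
topology, to another variety is called {\it algebraic} if its graph lies
in an algebraic variety of the same dimension. So an algebraic function
is a branch of a finitely valued function. Coordinates will always mean
local coordinates on some non-empty open set.

Let $M$ be a non-singular variety of dimension $2n$ with a regular
symplectic form $\omega$, and let $H=(H_1,\dots,H_n)$ be independent
rational functions in involution. The system $(M,\omega,H)$ is called
{\it algebraically completely integrable}, or {\it a.c.i.}, if $M$ is
birational to a torsor $f:M\to X$ under a smooth commutative algebraic
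group scheme $G\to X$ with connected fibers, in such a way that the
$H_j$ are functions on the $n$-dimensional variety $X$ and their
Hamiltonian vector fields are translation invariant on the fibers. The
classical case, where the components of a general level set are open
parts of abelian varieties, is the case where $G$ is an abelian scheme
(cf. [AMV], [DoMa]). We then say that the system is {\it of abelian
type}.

There are two standard meanings of separation of variables. The first is
Jacobi's. Call $q=(q_1,\dots,q_n)$ a {\it transversal system} if the
$q_i$ are algebraic functions in involution and $(q,H)$ are coordinates.
Then
$$\omega=\sum_{i,j}\frac{\partial^2S}{\partial q_i\,\partial H_j}\,
dH_j\wedge dq_i$$
for a holomorphic function $S(q,H)$, a complete integral of the
Hamilton--Jacobi equations. A transversal system is {\it separating} if
one can take $S=\sum_i S_i(q_i,H)$.

The second meaning is Sklyanin's, and here we require the momenta to be
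algebraic as well. Algebraic coordinates $(q,p)$ are {\it split} if
$$\omega=\sum_i\rho_i(q_i,p_i)\,dp_i\wedge dq_i,$$
and {\it canonical} if moreover all $\rho_i=1$. The factors $\rho_i$
allow for brackets such as $\{p_i,q_i\}=p_iq_i$. Split coordinates
$(x,y)$ are {\it separated variables} if $x$ is transversal and each
$y_i$ is a function of $x_i$ and $H$ alone. The resulting relations
$F_i(x_i,y_i,H)=0$ define the {\it spectral curves}. Separated variables
give a separating system. Without algebraicity both notions would be
empty of content, because the times of the flows always separate.

\medskip
Sklyanin [Sk] proposed that separation of variables, understood broadly
enough, is a universal way of solving integrable systems. The existing
constructions start from an additional structure. One can use a Lax
matrix and the poles of its eigenvector ([AHH], [Sk]), or a second
Poisson bracket ([FaPe]). For two degrees of freedom one can use the
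geometry of abelian surfaces ([Va]). The closest general results are
those of Hurtubise [Hu] for Jacobians and of Hurtubise and Markman
[HuMa] for Prym varieties. They assume a rank two condition for the
restriction of $\omega$ to a given family of curves, and recover the
system from curves in a surface (see also [GNR]). This leaves open
whether algebraic complete integrability by itself implies separation of
variables.

\medskip
For the standard phase space, we prove that it does.

\medskip
{\bf Theorem 1.1} {\it Every a.c.i. system on $\C^{2n}$ with
$\omega=\sum dp_i\wedge dq_i$ has separated variables which are
canonical.

More precisely, after replacing some pairs $(q_i,p_i)$ by $(p_i,-q_i)$,
the equations $H=h$ can be solved for $p=p(q,h)$ near a general point
$o$. Put $c=q(o)$. Then there is an algebraic canonical transformation
$(q,p)\mapsto(x,y)$ fixing $o$ such that
$$y_i=p_i(c_1,\dots,c_{i-1},x_i,c_{i+1},\dots,c_n,H),
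\qquad 1\leq i\leq n.$$
If the $H_j$ are polynomials of degrees $d_j$, the spectral curves have
degree at most $d_1\cdots d_n$.}

\medskip
Thus the spectral curves are found from the Hamiltonians by elimination.
For a general phase space we have the following criterion.

\medskip
{\bf Theorem 1.2} {\it Let $(M,\omega,H)$ be an a.c.i. system.

(1) It has separated variables if and only if $(M,\omega)$ has split
coordinates.

(2) It has a separating system if and only if it has a transversal
system.

(3) Suppose that it is of abelian type and that its very general fiber
is simple. Then it has a separating system if and only if there are $n$
independent algebraic functions in involution which are not all constant
on the fibers.}

\medskip
By (3), a system with simple fibers can fail to be separable in Jacobi's
sense only when it is the unique algebraic Liouville system on its phase
space.

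\medskip
{\bf Corollary 1.3} {\it An a.c.i. system has separated variables if its
phase space is birationally symplectomorphic to one of the following.

(i) The cotangent bundle of a non-singular variety.

(ii) A cotangent bundle with a magnetic term, provided that the $H_j$
are independent on a general cotangent fiber.

(iii) An algebraic torus with a constant multiple of a log-canonical
symplectic form with rational coefficients.

\noindent
An a.c.i. system of abelian type with simple very general fiber has a
separating system if its phase space is

(iv) a homogeneous symplectic variety of a linear algebraic group, for
example a coadjoint orbit.}

\medskip
The conditions in Theorem 1.2 are not automatic, and the two meanings of
separation are different.

\medskip
{\bf Theorem 1.4} {\it Let $n\geq2$.

(1) There is an a.c.i. system of abelian type on $\C^{2n}$, with a
polynomial symplectic form and polynomial Hamiltonians, which has no
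separating system.

(2) There is an a.c.i. system of hyperelliptic Jacobians of dimension
$n$, with a Lagrangian section, which has a separating system but no
separated variables.}

\medskip
The construction behind Theorems 1.1 and 1.2 compares two structures on
a Liouville torus. A transversal system draws $n$ coordinate axes on it.
These are algebraic curves, and as the torus varies each of them sweeps
out a submanifold on which $\omega$ has rank two. The Hamiltonian flows
give the torus an affine structure. Its flat coordinates are
transcendental, but its addition law is algebraic and is compatible with
$\omega$. We write a point of the torus as a sum of $n$ points, one on
each axis, and take the positions of these points as new coordinates.

The compatibility of addition with $\omega$ is a classical consequence
of action-angle variables. Voisin [Vo] used it to obtain triangle
varieties from Lagrangian fibrations, in her study of surface
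decompositions of hyperk\"ahler manifolds. Split coordinates are a local
form of her surface decompositions. What we add is that summing along
coordinate axes turns an arbitrary decomposition into one adapted to the
Hamiltonians.

\medskip
The variables we construct are in general multi-valued. This cannot be
avoided altogether: an abelian variety birational to a symmetric power
of a curve is a Jacobian. We make no claim that their degree is minimal,
and we do not treat quantum separation. All four notions above
(transversal, separating, split, separated) are unchanged by generically
finite symplectic maps. So the results also apply to systems which
become a.c.i. on a finite cover or quotient.

\medskip
Section 2 collects what we need about the addition law, and Section 3
what we need about algebraic coordinates. Section 4 combines them to
prove Theorems 1.1, 1.2 and Corollary 1.3. Theorem 1.4 is proved in
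Section 5.

\section{Results on the addition law}

In this section $f:M\to X$ is the torsor model of an a.c.i. system. We
write the action of $G$ additively. For points $m_1,\dots,m_r$ of one
fiber and integers $k_a$ with $\sum k_a=0$, the combination
$\sum k_am_a$ is a well-defined point of $G$. Define the Hamiltonian
vector fields $V_j$ by $\iota_{V_j}\omega=-dH_j$.

We use freely that algebraic maps are stable under composition,
differentiation and the inverse function theorem.

\medskip
The first statement is the usual action-angle theorem (cf. [GuSt,
Section 44]). We include the proof because the fibers need not be
compact.

\medskip
{\bf Proposition 2.1} {\it After replacing $X$ by a Zariski open subset,
$\omega$ is regular and non-degenerate on $M$. Every point of $X$ then
has a neighborhood $B$ with a holomorphic Lagrangian section
$\sigma:B\to M$, and
$$\chi:B\times\C^n\longrightarrow f^{-1}(B),\qquad
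\chi(b,t)=\sigma(b)+\exp\Big(\sum_jt_jV_j\Big),$$
is a surjective local biholomorphism with
$\chi^*\omega=\sum_jdH_j\wedge dt_j$.}

\medskip
{\it Proof}. The $V_j$ are rational sections of the Lie algebra of $G$.
Shrink $X$ so that it is non-singular, the $H_j$ give local coordinates
everywhere on it, and the $V_j$ form a regular frame. Their flows are
complete and preserve the meromorphic form $\omega$. They are transitive
on each fiber, since the exponential map of a connected commutative Lie
group is onto. So the locus where $\omega$ has a pole or degenerates is
a union of fibers, and we may remove it.

A Lagrangian germ transversal to a fiber gives $\sigma$. The difference
$\chi^*\omega-\sum dH_j\wedge dt_j$ is closed and is annihilated by each
$\partial/\partial t_j$. Hence it is pulled back from $B$. It vanishes
on $t=0$, so it is zero. $\Box$

\medskip
From now on we assume that $X$ has been shrunk in this way.

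\medskip
{\bf Proposition 2.2} {\it Let $T$ be a complex manifold and let
$m_1,\dots,m_r:T\to M$ be holomorphic maps with the same projection
$b:T\to X$. Let $k_a$ be integers with $\sum k_a=0$. If $\sum k_am_a=0$
in $G$, then $\sum k_a\,m_a^*\omega=0$.}

\medskip
{\it Proof}. Locally on $T$, write $m_a=\chi(b,t^{(a)})$ with
holomorphic maps $t^{(a)}:T\to\C^n$. Put $\lambda=\sum k_at^{(a)}$. The
hypothesis says that $\chi(b,\lambda)=\sigma\circ b$. By Proposition
2.1,
$$\sum_ak_a\,m_a^*\omega=\sum_jd(H_j\circ b)\wedge d\lambda_j
=(\sigma\circ b)^*\omega=0.\quad\Box$$

\medskip
Let $\nu$ be a rational section of $G$. Where $\nu$ is regular, put
$$\delta(\nu)=(\sigma+\nu)^*\omega-\sigma^*\omega$$
for a local holomorphic section $\sigma$ of $f$. By Proposition 2.2 this
is independent of $\sigma$ and additive in $\nu$. So $\delta(\nu)$ is a
holomorphic 2-form on a Zariski open subset of $X$. We identify forms
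which agree on a smaller non-empty Zariski open subset.

\medskip
{\bf Proposition 2.3} {\it If the system is of abelian type, the image
$\Delta$ of $\delta$ is a finitely generated group.}

\medskip
{\it Proof}. By the Lang--N\'eron theorem [LaNe], there are a complex
abelian variety $A_0$ and a homomorphism $A_0\times X\to G$ over a
Zariski open subset of $X$, such that the group of rational sections of
$G$ is finitely generated modulo the sections $\nu_a$ given by the
points $a\in A_0$. For fixed $b$ in this open subset, the map
$a\mapsto\delta(\nu_a)_b$ is holomorphic from $A_0$ to a vector space,
and it vanishes at the origin. Hence $\delta(\nu_a)=0$ for all $a$.
$\Box$

\medskip
{\bf Proposition 2.4} {\it Suppose that the system is of abelian type
and that its very general fiber is simple. Let $q_1,\dots,q_n$ be
independent algebraic functions in involution. Then either $q$ is
transversal on a dense open subset of its domain, or every $q_i$ is
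constant along the fibers.}

\medskip
{\it Proof}. Assume that $dq_1,\dots,dq_n,dH_1,\dots,dH_n$ are
everywhere dependent. Let $m$ be a point on a simple fiber, near which
the $dq_i$ are independent and $(q,H)$ has constant rank. Such points
are dense.

The germ $\Lambda$ of the level set of $q$ through $m$ is Lagrangian,
and $f|_\Lambda$ has constant rank $<n$. So there is a holomorphic
function $\varphi$ near $f(m)$, with $d\varphi\neq0$, which vanishes on
$f(\Lambda)$. The Hamiltonian vector field of $\varphi\circ f$ is
tangent to $\Lambda$. On the fiber through $m$ it is a non-zero
invariant vector field. Thus each $q_i$ is constant on a piece of a
translate of a one-parameter subgroup. This piece is Zariski dense in
the fiber, because the fiber is simple. But a level set of a
non-constant algebraic function lies in a proper algebraic subset. So
$V_jq_i(m)=0$ for all $i$ and $j$, and by density this holds everywhere.
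$\Box$

\section{Results on algebraic coordinates}

The statements of this section do not use the group structure.

\medskip
{\bf Proposition 3.1} {\it A transversal system has a complete integral
$S$ near each point. If $(x,y)$ are separated variables, then $x$ is a
separating system.}

\medskip
{\it Proof}. The level sets of $q$ and of $H$ are Lagrangian. So in the
coordinates $(q,H)$ the form $\omega$ contains only terms
$dH_j\wedge dq_i$. It is closed, hence closed for each of the two
partial differentials $d_H$ and $d_q$. The Poincar\'e lemma in each
group of variables gives $\omega=d_Hd_qS$.

Now let $y_i=P_i(x_i,H)$. Choose $R_i(x_i,y_i)$ with
$\partial R_i/\partial y_i=\rho_i$, and $S_i(x_i,H)$ with
$\partial S_i/\partial x_i=R_i(x_i,P_i(x_i,H))$. Then
$$\omega=\sum_i dR_i\wedge dx_i=d_Hd_x\sum_i S_i.\quad\Box$$

\medskip
{\bf Proposition 3.2} {\it Let $(q,p)$ be split coordinates near a point
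$o$ where the $dH_j$ are independent. After replacing some pairs
$(q_i,p_i)$ by $(p_i,-q_i)$, the system $q$ is transversal near $o$.}

\medskip
{\it Proof}. These replacements preserve split coordinates and canonical
coordinates, and in split coordinates the $q_i$ are in involution. Every
Lagrangian subspace of a symplectic vector space is transversal to at
least one of the $2^n$ coordinate Lagrangian subspaces of a given
symplectic basis ([Ar, Section 41]). Apply this to the kernel of $dH$ at
$o$. $\Box$

\medskip
A {\it Lagrangian multisection} is an $n$-dimensional subvariety of $M$
which dominates $X$ and on whose smooth locus $\omega$ vanishes. A germ
of a submanifold is called algebraic if its Zariski closure has the same
dimension.

\medskip
{\bf Proposition 3.3} {\it (i) If there is a transversal system, there
is a Lagrangian multisection.

(ii) Suppose that there are split coordinates near $m$. Given two
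non-zero tangent vectors at $m$, there is an algebraic Lagrangian germ
through $m$ which is tangent to neither of them.}

\medskip
{\it Proof}. For (i), take the Zariski closure of a germ of a level set
of $q$.

For (ii), choose in each $(q_i,p_i)$-plane a line $\ell_i$ through the
image of $m$. The product $\ell_1\times\dots\times\ell_n$ defines an
algebraic Lagrangian germ. A non-zero tangent vector has a non-zero
component in one of the planes. So it is tangent to this germ only for a
proper closed set of choices $(\ell_i)\in(\P_1)^n$. $\Box$

\section{Separation along the coordinate axes}

Let $q$ be a transversal system for an a.c.i. system. Choose a point $o$
in its domain near which the phase space agrees with the torsor model of
Proposition 2.1. Put $c=q(o)$ and describe points near $o$ by their
coordinates $(q,h)$, where $h$ is the value of $H$. Define
$$m_0(h)=(c,h),\qquad
m_i(\xi,h)=(c_1,\dots,c_{i-1},\xi,c_{i+1},\dots,c_n,h).$$
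For fixed $h$, the map $m_i$ parametrizes the $i$-th coordinate axis in
the fiber. Its full image is the submanifold
$$N_i=\{q_j=c_j\ \mbox{ for all } j\neq i\}$$
of dimension $n+1$. If $S$ is a complete integral for $q$, put
$S_i=S\circ m_i$. Using the addition law of the fibers, define
$$\Phi(x,h)=m_0(h)+\sum_{i=1}^n\big(m_i(x_i,h)-m_0(h)\big).$$

\medskip
{\bf Proposition 4.1} {\it The map $\Phi$ is an algebraic local
biholomorphism near $(c,H(o))$, and
$$\Phi^*\omega=\sum_{i=1}^nm_i^*\omega.$$
The functions $x_1,\dots,x_n$ on $M$ defined by $\Phi^{-1}=(x,H)$ form a
separating system with complete integral $\sum_iS_i(x_i,H)$.}

\medskip
{\it Proof}. The maps $m_0,\dots,m_n$ are algebraic because $(q,H)$ are
algebraic coordinates. The addition law is a morphism, so $\Phi$ is
algebraic. If $x_j=c_j$ for all $j\neq i$, then $\Phi(x,h)=m_i(x_i,h)$.
In the coordinates $(q,h)$, therefore, $\Phi$ is the identity on each
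$N_i$. The tangent spaces of the $N_i$ span $T_o(M)$. So the
differential of $\Phi$ at $o$ is the identity, and $\Phi$ has an
algebraic local inverse. Clearly $H\circ\Phi=h$.

Apply Proposition 2.2 to the relation
$$\Phi-m_1-\dots-m_n+(n-1)m_0=0.$$
The image of $m_0$ is a level set of $q$, so $m_0^*\omega=0$. This gives
the formula for $\Phi^*\omega$. Since $dq_j$ vanishes on $N_i$ for
$j\neq i$,
$$m_i^*\omega=\sum_j\frac{\partial^2S_i}{\partial\xi\,\partial h_j}\,
dh_j\wedge d\xi.$$
Hence $\omega=d_Hd_x\sum_iS_i(x_i,H)$ in the coordinates $(x,H)$. In
particular the level sets of $x$ are Lagrangian, so the $x_i$ are in
involution. $\Box$

\medskip
To obtain algebraic momenta we need a condition only along the $N_i$.

\medskip
{\bf Proposition 4.2} {\it Suppose that for each $i$ there are an
algebraic function $p_i$ on $N_i$ and a function $\rho_i$ of two
variables such that
$$\omega|_{N_i}=\rho_i(q_i,p_i)\,dp_i\wedge dq_i.$$
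Put $y_i=p_i(m_i(x_i,H))$. Then $(x,y)$ are separated variables, with
the same factors $\rho_i$.}

\medskip
{\it Proof}. We have $q_i(m_i(x_i,H))=x_i$. So Proposition 4.1 reads
$$\omega=\sum_i\rho_i(x_i,y_i)\,dy_i\wedge dx_i.$$
As $\omega$ is non-degenerate, the algebraic functions $(x,y)$ are
coordinates. By definition $y_i$ depends only on $x_i$ and $H$. $\Box$

\medskip
{\it Proof of Theorem 1.2}. In all three statements the necessity of the
condition is clear from the definitions. Sufficiency in (2) is
Proposition 4.1. Sufficiency in (3) follows from (2) and Proposition
2.4.

For (1), let $(q,p)$ be split coordinates. By Proposition 3.2 we may
assume that $q$ is transversal. On $N_i$ only the $i$-th term of
$\omega$ survives, so Proposition 4.2 applies. $\Box$

\medskip
{\it Proof of Theorem 1.1}. Apply Propositions 3.2 and 4.2 to the
standard coordinates. All $\rho_i$ equal 1, so $(x,y)$ are canonical.
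The formula for $y_i$ is its definition, and it gives
$(x,y)(o)=(q,p)(o)$.

Suppose that the $H_j$ are polynomials, and fix $h$. The axis
$\xi\mapsto m_i(\xi,h)$ lies in a one-dimensional irreducible component
of the algebraic set defined by $H=h$ and $q_j=c_j$ for $j\neq i$. This
component has degree at most $d_1\cdots d_n$ by B\'ezout's inequality.
The $i$-th spectral curve is the closure of its linear projection to the
$(q_i,p_i)$-plane. $\Box$

\medskip
{\it Proof of Corollary 1.3}. In (i), algebraic coordinates on the base
induce algebraic canonical coordinates on the cotangent bundle.

In (ii) the same coordinates give $\omega=\sum dp_i\wedge dq_i+\beta$,
where $\beta$ is a closed 2-form in the variables $q$. The system $q$ is
transversal by assumption. The form $\beta$ vanishes on $N_i$, because
$N_i$ lies over a curve in the base. So Proposition 4.2 applies.

In (iii), choose a symplectic basis over $\Q$ for the matrix of
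coefficients. The corresponding monomials $q_i,p_i$, with rational
exponents, are algebraic functions, and $\omega$ is a constant multiple
of $\sum d\log p_i\wedge d\log q_i$.

In (iv), let $K$ be the group. Suppose that every element of $K$
preserves the foliation by the level sets of $H$. Let $F$ be the closure
of a general leaf. An element of $K$ taking one general point of $F$ to
another must preserve $F$. So the stabilizer of $F$, a linear algebraic
group, has a dense orbit in $F$. Then $F$ is unirational, although it is
birational to an abelian variety. This is a contradiction. Hence for
some $k\in K$ the functions $H_j\circ k$ are not all constant on the
fibers, and Theorem 1.2 (3) applies. $\Box$

\medskip
The last result of this section shows that the construction misses no
separation, and that it leads to quadratures of the classical kind.

\medskip
{\bf Proposition 4.3} {\it (i) In Proposition 4.1, $x=q$ if and only if
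$q$ is separating. Thus every separating system arises from the
construction.

(ii) Put
$\eta_{ij}=(\partial^2S_i/\partial\xi\,\partial h_j)\,d\xi$. Along the
flow of $V_k$ with time $\tau$,
$$\sum_i\eta_{ij}(x_i)=\delta_{jk}\,d\tau.$$
If the system is of abelian type, then for fixed $h$ the $\eta_{ij}$ are
differentials of the first kind on the closure of the $i$-th axis.}

\medskip
{\it Proof}. Put $t_j=\partial S/\partial H_j$. Then
$\omega=\sum dH_j\wedge dt_j$, so $V_kt_j=\delta_{jk}$. Thus the $t_j$
are flat coordinates on each fiber, and near $o$
$$t(\Phi(x,h))=t(m_0(h))+\sum_i\big(t(m_i(x_i,h))-t(m_0(h))\big).$$
If $S$ is a sum of functions of $(q_i,H)$, the right side equals
$t(x,h)$. Then $\Phi$ is the identity. The converse is contained in
Proposition 4.1. This proves (i).

For fixed $h$ we have $\eta_{ij}=m_i^*dt_j$. Differentiating the last
display gives the equations in (ii). Finally, $dt_j$ extends to a
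holomorphic 1-form on the fiber when the fiber is an abelian variety.
$\Box$

\section{Use of traces and residues to obstruct separation}

If $\beta$ is a closed rational 2-form on $X$, then $\omega+f^*\beta$
has the same top exterior power as $\omega$, and the $H_j$ have the same
Hamiltonian vector fields for it. So we get another a.c.i. system. This
way of changing the symplectic form is well known (cf. [DoMa]).

\medskip
{\bf Proposition 5.1} {\it For a system of abelian type, there are at
most countably many $\beta$ such that $\omega+f^*\beta$ has a Lagrangian
multisection.}

\medskip
{\it Proof}. Let $\beta$ and $\beta'$ be two such forms, with
multisections of degrees $d$ and $e$. Near a general point of $X$, their
branches $\lambda_1,\dots,\lambda_d$ and $\lambda'_1,\dots,\lambda'_e$
satisfy $\lambda_a^*\omega=-\beta$ and $(\lambda'_b)^*\omega=-\beta'$.
The combination
$$\nu=e\sum_a\lambda_a-d\sum_b\lambda'_b$$
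is symmetric in each set of branches, so it is a rational section of
$G$. Proposition 2.2, applied to
$(\sigma+\nu)-\sigma-e\sum\lambda_a+d\sum\lambda'_b=0$, gives
$$\delta(\nu)=d\cdot e\cdot(\beta'-\beta).$$
Thus $\beta'-\beta$ lies in the $\Q$-span of $\Delta$, which is
countable by Proposition 2.3. $\Box$

\medskip
In both examples below, $M$ is birational to the relative $n$-th
symmetric power of a family of curves of genus $n$. The form $\omega$ is
closed and equals $\sum dH_j\wedge\vartheta_j$, where the $\vartheta_j$
restrict to a basis of the holomorphic 1-forms on a general Jacobian.
Then the fibers are Lagrangian and the $V_j$ form the dual basis of
invariant vector fields. So such a system is a.c.i. of abelian type.

\medskip
{\it Proof of Theorem 1.4 (1)}. We start from the Jacobi--Mumford system
[Mu]. Let $u(z)$ be a monic polynomial of degree $n$ with roots
$z_1,\dots,z_n$, and let $v(z)=\sum_{k=1}^np_kz^{k-1}$. Put
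$q_k=\frac1k\sum_iz_i^k$ and $w_i=v(z_i)$. The pairs $(u,v)$ form the
space $\C^{2n}$ with coordinates $(q,p)$, and
$$\omega=\sum_kdp_k\wedge dq_k=\sum_idw_i\wedge dz_i.$$
Define polynomials $H_j(q,p)$ by
$$v(z)^2\equiv z^{2n+1}+H_1z^{n-1}+\dots+H_n \pmod{u(z)}.$$
A general level set is birational to the $n$-th symmetric power of the
curve $w^2=z^{2n+1}+\sum h_jz^{n-j}$ of genus $n$. Moreover
$$\omega=\sum_jdH_j\wedge\sum_i\frac{z_i^{n-j}\,dz_i}{2w_i}.$$
So the system is a.c.i. of abelian type. The same is then true for each
of the polynomial symplectic forms
$$\omega_\kappa=\omega+\kappa\,dH_1\wedge dH_2,\qquad\kappa\in\C.$$

For $\mu\in\C^*$, the substitution
$(z_i,w_i)\mapsto(\mu^2z_i,\mu^{2n+1}w_i)$ multiplies $\omega$ by
$\mu^{2n+3}$ and $H_j$ by $\mu^{2n+2+2j}$. It permutes the fibers and
pulls $\omega_\kappa$ back to $\mu^{2n+3}\omega_{\kappa'}$, where
$\kappa'=\mu^{2n+7}\kappa$. Hence, if $\omega_1$ had a Lagrangian
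multisection, so would $\omega_\kappa$ for every $\kappa\neq0$. This
contradicts Proposition 5.1. By Proposition 3.3 (i), the system
$(\C^{2n},\omega_1,H)$ has no separating system. $\Box$

\medskip
Proposition 5.1 gives no obstruction when there is a Lagrangian section.
For the second example we use a residue instead.

Choose a polynomial $R(z)$ of degree $2n$ with distinct non-zero roots,
such that the Jacobian $J_0$ of $w^2=zR(z)$ is simple. This is possible.
Indeed, every hyperelliptic curve of genus $n$ has an equation of this
form, and there are hyperelliptic Jacobians of every dimension $n\geq2$
with endomorphism ring ${\bf Z}$ ([Za]). Let $\Gamma\subset\C$ be the
complement of the roots of $R$. Let $\J\to\Gamma$ be the family of
Jacobians of the curves
$$C_s:\ w^2=(z-s)R(z),\qquad s\in\Gamma.$$
We identify $\J$ birationally with the relative $n$-th symmetric power,
using the point at infinity. Define rational 1-forms on $\J$ by
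$$\alpha_k=\sum_{i=1}^n\frac{z_i^k\,dz_i}{w_i}\quad(0\leq k\leq n-1),
\qquad\gamma_k=\alpha_{k+1}-s\,\alpha_k\quad(0\leq k\leq n-2).$$
Since $\partial_s((z-s)/w)=-1/(2w)$, we have
$d\gamma_k=-\frac12ds\wedge\alpha_k$. Also $ds\wedge d\alpha_0=0$. On
$M=\J\times\C^{n-1}$, with coordinates $a_0,\dots,a_{n-2}$ on the second
factor, put $\Theta=\sum a_k\gamma_k$ and
\begin{align*}
\omega&=d\Theta+\frac{ds}{s}\wedge\alpha_0\\
&=\sum_kda_k\wedge\gamma_k+
ds\wedge\Big(\frac{\alpha_0}{s}-\frac12\sum_ka_k\alpha_k\Big).
\end{align*}
This form is closed. The $n$ one-forms which multiply $da_k$ and $ds$
restrict to a basis on each fiber where $s\neq0$ and
$s\sum a_ks^k\neq2$. Over this open set we obtain an a.c.i. system with
$H=(s,a_0,\dots,a_{n-2})$.

The coefficient of $dH_j\wedge dz_i$ in $\omega$ depends only on $z_i$
and $H$. So $\omega$ is a sum of closed forms in the variables
$(z_i,H)$, and $(z_1,\dots,z_n)$ is a separating system. The
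hyperelliptic involution changes the sign of $\omega$ and fixes the zero
section, so the zero section is Lagrangian. The next proposition
therefore completes the proof of Theorem 1.4.

\medskip
{\bf Proposition 5.2} {\it This symplectic variety has no split
coordinates.}

\medskip
{\it Proof}. Suppose that it has. By Proposition 3.3 (ii), there is an
algebraic Lagrangian germ at a general point which is tangent neither to
$\partial/\partial a_0$ nor to the Hamiltonian vector field of $s$. Let
$\Lambda$ be its Zariski closure. The second condition says that $s$ is
non-constant on $\Lambda$. By the first, the differential of the
projection $\varphi:\Lambda\to\J$ has a kernel of dimension at most
$n-2$. So the image of $\varphi$ has dimension at least 2.

Take a non-singular projective model $\Lambda'$ of $\Lambda$ on which
$s$ is a morphism to $\P_1$, the map $\varphi$ is a morphism over
$\Gamma$, and the components of $s^{-1}(0)$ are non-singular. The image
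of $s^{-1}(\Gamma)$ in $\J$ is proper and surjective over $\Gamma$, so
all its fibers have positive dimension. Hence some component $D$ of
$s^{-1}(0)$ has an image of positive dimension in $J_0$.

The form $ds\wedge\alpha_0$ depends only on the restriction of
$\alpha_0$ to the fibers, so it is holomorphic on all of $\J$. Let
$\alpha$ be the non-zero holomorphic 1-form on $J_0$ which corresponds
to $dz/w$ on $C_0$. Then $\varphi^*(s^{-1}ds\wedge\alpha_0)$ has at most
a logarithmic pole along $D$. Its residue is
$e\cdot(\varphi|_D)^*\alpha$, where $e$ is the multiplicity of $D$ in
$s^{-1}(0)$. On the other hand, $\Lambda$ is Lagrangian, so on
$\Lambda'$
$$\varphi^*\Big(\frac{ds}{s}\wedge\alpha_0\Big)=-d\Theta.$$

Every class in $H_1(D,{\bf Z})$ is represented by a cycle which avoids
the other components of $s^{-1}(0)$ and the other polar divisors of
$\Theta$. Integrate the last equation over a small tube around such a
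cycle. The right side gives zero by Stokes' theorem. So all periods of
$(\varphi|_D)^*\alpha$ vanish. Since $D$ is compact,
$(\varphi|_D)^*\alpha=0$. The lemma below shows that this is impossible.
$\Box$

\medskip
{\bf Lemma 5.3} {\it Let $\varphi:D\to A$ be a non-constant morphism
from a non-singular projective variety to a simple abelian variety. Then
$\varphi^*\alpha\neq0$ for every non-zero holomorphic 1-form $\alpha$ on
$A$.}

\medskip
{\it Proof}. After a translation, the image contains the origin. It then
generates $A$, so the sum map $D^r\to A$ is surjective for large $r$.
The pull-back of $\alpha$ by this map is non-zero, and it is the sum of
the pull-backs of $\varphi^*\alpha$ from the $r$ factors. $\Box$

\bigskip
\bigskip
{\bf References}

\medskip

[AHH] Adams, M. R., Harnad, J. and Hurtubise, J.: Darboux coordinates
and Liouville--Arnold integration in loop algebras. Comm. Math. Phys.
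{\bf 155} (1993) 385--413

[AMV] Adler, M., van Moerbeke, P. and Vanhaecke, P.: {\it Algebraic
integrability, Painlev\'e geometry and Lie algebras}. Springer, Berlin,
2004

[Ar] Arnold, V. I.: {\it Mathematical methods of classical mechanics}.
Second edition. Springer, New York, 1989

[DoMa] Donagi, R. and Markman, E.: Cubics, integrable systems, and
Calabi--Yau threefolds. Israel Math. Conf. Proc. {\bf 9} (1996)
199--221 (arXiv:alg-geom/9408004)

[FaPe] Falqui, G. and Pedroni, M.: Separation of variables for
bi-Hamiltonian systems. Math. Phys. Anal. Geom. {\bf 6} (2003) 139--179

[GNR] Gorsky, A., Nekrasov, N. and Rubtsov, V.: Hilbert schemes,
separated variables, and D-branes. Comm. Math. Phys. {\bf 222} (2001)
299--318

[GuSt] Guillemin, V. and Sternberg, S.: {\it Symplectic techniques in
physics}. Second edition. Cambridge University Press, Cambridge, 1990

[Hu] Hurtubise, J.: Integrable systems and algebraic surfaces. Duke
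Math. J. {\bf 83} (1996) 19--50

[HuMa] Hurtubise, J. and Markman, E.: Rank 2 integrable systems of Prym
varieties. Adv. Theor. Math. Phys. {\bf 2} (1998) 633--695

[LaNe] Lang, S. and N\'eron, A.: Rational points of abelian varieties
over function fields. Amer. J. Math. {\bf 81} (1959) 95--118

[Mu] Mumford, D.: {\it Tata lectures on theta II}. Birkh\"auser, Boston,
1984

[Sk] Sklyanin, E. K.: Separation of variables: new trends. Progr.
Theoret. Phys. Suppl. {\bf 118} (1995) 35--60

[Va] Vanhaecke, P.: Linearising two-dimensional integrable systems and
the construction of action-angle variables. Math. Z. {\bf 211} (1992)
265--313

[Vo] Voisin, C.: Triangle varieties and surface decomposition of
hyper-K\"ahler manifolds. In {\it Recent developments in algebraic
geometry}, London Math. Soc. Lecture Note Ser. {\bf 478}, Cambridge
University Press, 2022

[Za] Zarhin, Yu. G.: Hyperelliptic Jacobians without complex
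multiplication. Math. Res. Lett. {\bf 7} (2000) 123--132

\end{document}
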